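\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathrm{h}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Hodge level by counting monomials]
{Hodge level for Fano weighted complete intersections by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przyjalkowski and Shramov found the Hodge level of smooth well formed Fano
weighted complete intersections, and listed those that are $\QQ$-homologically
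minimal, diagonal, of curve type, or of Calabi--Yau type. We give a short proof
of these results. It consists of a M\"obius inversion and an injection between
two sets of monomials, and uses neither deformations nor classification in
small dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X$ of dimension $n\ge 1$.
One way to measure the complexity of its cohomology is to ask how far the
non-zero Hodge numbers lie from the vertical axis of the Hodge diamond.
We use the terminology of~\cite{PS20}.

\begin{definition}
The \emph{Hodge level} of $X$ is
$$
\hh(X)=\max\{q-p\mid h^{p,q}(X)\neq 0\}.
$$
The variety $X$ is called
\begin{itemize}
\item \emph{$\QQ$-homologically minimal} if it has the Hodge numbers of $\PP^n$;
\item \emph{diagonal} if $\hh(X)=0$;
\item \emph{of curve type} if $n$ is odd, and $h^{p,q}(X)\neq 0$ implies that
$p=q$ or $\{p,q\}=\{\frac{n-1}{2},\frac{n+1}{2}\}$;
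\item \emph{of $m$-Calabi--Yau type}, where $m\ge 1$, if $\hh(X)=m$ and
$\sum_{q-p=m}h^{p,q}(X)=1$; for $m=2$ one also says \emph{of K3 type}.
\end{itemize}
\end{definition}

Among complete intersections in ordinary projective spaces, the
$\QQ$-homologically minimal ones were found by Ewing and
Moolgavkar~\cite{EM76}, and those with $\hh(X)\le 1$ by Rapoport~\cite{Ra72}.
Iliev and Manivel~\cite{IM15} gave examples of Fano varieties of
$3$-Calabi--Yau type. Przyjalkowski and Shramov~\cite{PS20} settled all these
classification problems for smooth Fano weighted complete intersections.
Recently Przyjalkowski~\cite{Pr26} showed that $\hh(X)=n$ for smooth well formed
weighted complete intersections of general type.

Our purpose is to give a simpler proof of the results of~\cite{PS20}.
\emph{From now on, $X\subset\PP(a_0,\ldots,a_N)$ is a smooth well formed Fano
weighted complete intersection of multidegree $(d_1,\ldots,d_k)$, where $k\ge 1$,
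and of dimension $n=N-k\ge 1$, and $X$ is not an intersection with a linear cone.}
These notions are recalled in~\S\ref{section:preliminaries}. We order the weights
and degrees so that $a_0\le\ldots\le a_N$ and $d_1\le\ldots\le d_k$, and write
$$
i_X=\sum a_i-\sum d_j,\qquad p_X=\left\lceil\frac{i_X}{d_k}\right\rceil.
$$
We say that the top degree is \emph{simple} if $k=1$ or $d_{k-1}<d_k$.

The main theorem is the following.

\begin{theorem}[\cite{PS20}]\label{theorem:main}
The variety $X$ is
\begin{itemize}
\item[(i)] $\QQ$-homologically minimal exactly when it is a quadric in
$\PP^{n+1}$ with $n$ odd;
\item[(ii)] diagonal exactly when it is a surface, a quadric in $\PP^{n+1}$, or an
intersection of two quadrics in $\PP^{n+2}$ with $n$ even;
\item[(iii)] of curve type exactly when it is a curve, a threefold, an intersection
of $k\le 3$ quadrics in $\PP^{n+k}$ with $n$ odd, or a cubic in $\PP^6$.
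\end{itemize}
\end{theorem}

The same argument gives the three companion statements.

\begin{theorem}[\cite{PS20}]\label{theorem:CY}
Let $m\ge 1$. The variety $X$ is of $m$-Calabi--Yau type exactly when the top
degree is simple, $d_k$ divides $i_X$, and $m=n-2i_X/d_k$.
\end{theorem}

\begin{proposition}[\cite{PS20}]\label{proposition:CY}
The variety $X$ is of K3 type exactly when it is a cubic in~$\PP^5$. It is of
$3$-Calabi--Yau type exactly when it is a cubic in $\PP^8$, an intersection of a
quadric and a cubic in $\PP^7$, or a quartic in $\PP(1^6,2)$.
\end{proposition}

\begin{proposition}[\cite{PS20}]\label{proposition:level}
One has $\hh(X)=n-2p_X$, except for odd-dimensional quadrics, whose Hodge level
is~$0$.
\end{proposition}

As in~\cite{PS20}, the task is to bound one component of the Jacobian ring of $X$
from below. There this is done by deforming $X$ to a variety of Fermat type,
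using a theorem of Pizzato, Sano, and Tasin~\cite{PST17} on the number of weights
equal to~$1$. Intersections of quadrics are treated by a separate computation.
The lists are then obtained with the help of a bound for the Fano index and the
classification of smooth Fano weighted complete intersections of dimension at
most~$5$.

We keep the equations of $X$ as they are. The numbers of generators and of
relations that have to be compared depend only on the Hilbert series of $X$.
So they can be computed in a monomial complete intersection, where an explicit
injection compares them (Lemma~\ref{lemma:injection}). The bound of~\cite{PST17}
is reproved in a few lines (Lemma~\ref{lemma:Mobius}), and the lists are read off
from one identity,~\eqref{eq:level}. We cite only the general facts collected in
Theorems~\ref{theorem:basic} and~\ref{theorem:Jacobian}, and the formula for the
Hilbert series; all of them are used in~\cite{PS20} as well.

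In~\S\ref{section:preliminaries} we state these facts and derive the
restrictions on the weights that we need. In~\S\ref{section:bounds} we estimate
the outermost middle Hodge number. The four statements above are deduced
in~\S\ref{section:proofs}. In~\S\ref{section:discussion} we show that a smooth
deformation of Fermat type does not always exist, which is one more reason to
avoid it. Our comparisons refer to the arXiv text of~\cite{PS20}; we have not
consulted the journal version or the monograph~\cite{PS26}.

\section{Preliminaries}
\label{section:preliminaries}

Standard references for this section are~\cite{Do82} and~\cite{IF00}. Let
$$
\PP=\PP(a_0,\ldots,a_N)=\mathrm{Proj}\,\CC[x_0,\ldots,x_N],\qquad \deg x_i=a_i.
$$
An exponent in a list of weights denotes repetition. The ideal of $X$ is
generated by a regular sequence $f_1,\ldots,f_k$ of weighted homogeneous
polynomials with $\deg f_j=d_j$. That $X$ is \emph{well formed} means that any $N$
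of the weights have greatest common divisor~$1$, and that
$X\cap\mathrm{Sing}\,\PP$ has codimension at least $2$ in $X$. That $X$ is
\emph{not an intersection with a linear cone} means that $a_i\neq d_j$ for all $i$
and~$j$. The graded ring $A=\CC[x_0,\ldots,x_N]/(f_1,\ldots,f_k)$ has the Hilbert
series
\begin{equation}\label{eq:Hilbert}
\sum_s\dim A_s\cdot z^s=\frac{\prod_{j=1}^k(1-z^{d_j})}{\prod_{i=0}^N(1-z^{a_i})},
\end{equation}
see~\cite[Corollary~3.3]{St78}.

\begin{theorem}\label{theorem:basic}
The variety $X$ has the following properties.
\begin{itemize}
\item[(i)] It is disjoint from $\mathrm{Sing}\,\PP$, and its affine cone is
smooth outside the origin \textup{\cite[Proposition~2.11, Corollary~2.14]{PSb}}.
Here $\mathrm{Sing}\,\PP$ consists of the points at which the weights of the
non-zero coordinates have a common divisor greater than~$1$
\textup{\cite[5.15]{IF00}}.
\item[(ii)] One has $\omega_X\cong\mathcal{O}_X(-i_X)$
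\textup{\cite[Theorem~3.3.4]{Do82}}. In particular, $i_X\ge 1$.
\item[(iii)] One has $h^{p,q}(X)=h^{p,q}(\PP^n)$ whenever $p+q\neq n$
\textup{(}the Lefschetz theorem \textup{\cite[Proposition~1.4]{Ma99}} and
Poincar\'e duality\textup{)}.
\end{itemize}
\end{theorem}

The remaining Hodge numbers are given by Griffiths' residue method. Put
$$
R=A[w_1,\ldots,w_k]/(G_0,\ldots,G_N),\qquad
G_i=\sum_{j=1}^k w_j\frac{\partial f_j}{\partial x_i}.
$$
We assign bidegree $(0,a_i)$ to $x_i$ and $(1,-d_j)$ to $w_j$. Then $G_i$ has
bidegree $(1,-a_i)$, and the \emph{Jacobian ring} $R$ is bigraded. Write
$h^{p,q}_{pr}(X)=h^{p,q}(X)-h^{p,q}(\PP^n)$.

\begin{theorem}[{\cite[Theorem~3.6]{Ma99}}]\label{theorem:Jacobian}
For $0\le q\le n$ one has $h_{pr}^{q,n-q}(X)=\dim R_{q,-i_X}$.
\end{theorem}

We turn to the weights. For an integer $\delta\ge 2$ put
$$
e_\delta=\#\{j : \delta\text{ divides }d_j\}-\#\{i : \delta\text{ divides }a_i\}.
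$$
Put also $d=d_k$ and $c=n+1-i_X$. Euler's function $\varphi$ satisfies
$b-1=\sum_{\delta\mid b,\ \delta\ge 2}\varphi(\delta)$, whence
\begin{equation}\label{eq:coindex}
c=\sum_j(d_j-1)-\sum_i(a_i-1)=\sum_{\delta\ge 2}\varphi(\delta)e_\delta.
\end{equation}
The numbers $e_\delta$ are the exponents of the cyclotomic polynomials
in~\eqref{eq:Hilbert}. In this role they are used in~\cite[\S3]{Pr26}
and~\cite[\S3]{Yu26} to prove effective non-vanishing. The next lemma and its
proof are well known, cf.~\cite[Lemma~2.15]{PSb}.

\begin{lemma}\label{lemma:nonnegative}
One has $e_\delta\ge 0$ for all $\delta\ge 2$.
\end{lemma}

\begin{proof}
Let $L\subset\mathbb{A}^{N+1}$ be given by $x_i=0$ for all $i$ with
$\delta\nmid a_i$. Each $f_j$ with $\delta\nmid d_j$ vanishes identically on $L$.
If $e_\delta<0$, there are fewer than $\dim L$ other equations, so they have a
common zero in $L\setminus\{0\}$. This is a point of $X\cap\mathrm{Sing}\,\PP$,
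contrary to Theorem~\ref{theorem:basic}(i).
\end{proof}

The following bound is due to Pizzato, Sano, and Tasin, who obtained it by an
induction on prime factors; see~\cite[\S5]{PST17}, in particular Corollary~5.3(i).
We prove it directly.

\begin{lemma}\label{lemma:Mobius}
At most $c$ of the weights are greater than $1$. Hence $a_0=\ldots=a_k=1$.
\end{lemma}

\begin{proof}
Let $\mu$ be the M\"obius function. For $s\ge 2$, M\"obius inversion gives
$$
\#\{j : d_j=s\}-\#\{i : a_i=s\}=\sum_{u\ge 1}\mu(u)e_{su}.
$$
If $s$ is a weight, the first term is zero. Sum over the distinct values $s\ge 2$
of the weights, and use Lemma~\ref{lemma:nonnegative} to discard the terms with
$\mu(u)=1$. We get
$$
\#\{i : a_i>1\}\le\sum_{\delta\ge 2}\nu(\delta)e_\delta,
$$
where $\nu(\delta)$ is the number of divisors $u$ of $\delta$ with $\mu(u)=-1$.
If $\ell_1,\ldots,\ell_v$ are the distinct primes dividing $\delta$, then
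$$
\nu(\delta)=2^{v-1}\le(\ell_1-1)\cdots(\ell_v-1)\le\varphi(\delta).
$$
So the first assertion follows from~\eqref{eq:coindex}. Thus at least
$N+1-c=k+i_X\ge k+1$ weights equal~$1$.
\end{proof}

\begin{corollary}\label{corollary:weights}
The weights and degrees satisfy the following.
\begin{itemize}
\item[(i)] One has $d_j\ge 2$ for all $j$, and $2a_i\le d$ for all $i$.
\item[(ii)] If $d\le 3$, then $\PP=\PP^N$ and $c=\sum(d_j-1)$.
\item[(iii)] One has $c\ge\varphi(d)$. In particular $i_X\le n$, and $c\ge 2$ if
$d\ge 3$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $1$ is a weight, it is not a degree. A weight $a_i>1$ divides some $d_j$
because $e_{a_i}\ge 0$, and $a_i\neq d_j$. This gives~(i), and (i) gives~(ii).
No weight is divisible by $d$, so $e_d\ge 1$, and (iii) follows
from~\eqref{eq:coindex}.
\end{proof}

\section{Bounds for Hodge numbers}
\label{section:bounds}

Write $p=p_X$ and $r=pd-i_X$, so that $1\le p\le n$ and $0\le r\le d-1$.
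We will bound $h_{pr}^{p,n-p}(X)$ in terms of the two numbers
$$
\alpha=\dim A_r,\qquad \beta=\sum_{i=0}^N\dim A_{r-d+a_i},
$$
where $A_s=0$ for $s<0$. Their comparison is the main step of the proof.

\begin{lemma}\label{lemma:injection}
One of the following three cases occurs.
\begin{itemize}
\item[(a)] One has $r=0$. Then $\alpha=1$ and $\beta=0$.
\item[(b)] One has $r=1$ and $d=2$. Then $\alpha=\beta=N+1$.
\item[(c)] One has $r\ge 1$ and $d\ge 3$. Then $\alpha\ge\beta+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Cases (a) and (b) are immediate from Corollary~\ref{corollary:weights}(i),(ii).
Consider case~(c). Call a monomial in $x_0,\ldots,x_N$ \emph{reduced} if for each
$1\le j\le k$ the exponent of $x_j$ is less than~$d_j$. The exponents of
$x_0,x_{k+1},\ldots,x_N$ are not restricted. Since $a_1=\ldots=a_k=1$, the
generating series of reduced monomials is the right hand side
of~\eqref{eq:Hilbert}. Therefore $\alpha$ is the number of reduced monomials of
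degree $r$, and $\beta$ is the number of pairs $(i,M)$, where $0\le i\le N$ and $M$
is a reduced monomial of degree $r-d+a_i$. (We only count these monomials; they
need not form a basis of~$A$.)

On the set of such pairs define the map
\begin{equation}\label{eq:injection}
(i,M)\longmapsto x_0^{d-2a_i}\,M\,x_i.
\end{equation}
As $a_0=1$ and $2a_i\le d$, the result is a monomial of degree $r$. Since $r<d$,
we have $\deg M<a_i$, so $M$ involves only variables with indices less than $i$.
Hence $x_i$ is the variable with the largest index in the result. This recovers
$i$, and then $M$, so the map is injective. Moreover, if $i\ge 1$, then $x_i$
occurs in the result with exponent~$1$. Since all $d_j\ge 2$, the result is reduced.

It remains to find two reduced monomials of degree $r$ outside the image.
If a monomial in the image involves only variables of weight $1$, then $a_i=1$ and
$M=1$. So it equals $x_0^{d-2}x_i$, and $r=d-1$. Recalling that $r<d_k$, we can
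therefore take $x_k^r$ together with
$$
\begin{cases}
x_0^r & \text{if } r\le d-2,\\
x_0x_k^{r-1} & \text{if } r=d-1\ge 3,\\
x_N^2 & \text{if } r=d-1=2.
\end{cases}
$$
In the last case we use that $N>k$, and that $a_N=1$ because $d=3$.
\end{proof}

We now pass to the Jacobian ring. The choice of the bidegree, the upper bounds,
and the idea of setting some of the $w_j$ to zero are taken from~\cite[\S3]{PS20}.

\begin{proposition}\label{proposition:bound}
If $X$ is an odd-dimensional quadric, then $h_{pr}^{q,n-q}(X)=0$ for all~$q$.
Otherwise, $h_{pr}^{q,n-q}(X)=0$ for $q<p$, while $h_{pr}^{p,n-p}(X)\ge 1$, with
equality exactly when $r=0$ and the top degree is simple.
\end{proposition}

\begin{proof}
We use Theorem~\ref{theorem:Jacobian}. For a quadric we have $i_X=n$, and
$w_1x_i=0$ in $R$ for all~$i$. If $n$ is odd, every monomial of bidegree $(q,-n)$
is divisible by some $w_1x_i$. This gives the first assertion. Assume now that $X$
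is not an odd-dimensional quadric.

A monomial of bidegree $(q,s)$ satisfies $s\ge -qd$, with equality only if it is a
product of variables $w_j$ with $d_j=d$. Hence $R_{q,-i_X}=0$ for $q<p$. For the
same reason, if $r=0$ and the top degree is simple, then $R_{p,-i_X}$ is spanned
by~$w_k^p$.

To bound $h=\dim R_{p,-i_X}$ from below, put $B=A[w_k]$ if the top degree is
simple, and $B=A[w_{k-1},w_k]$ if it is not. Setting the other $w_j$ to zero maps
$R$ onto the quotient of $B$ by $N+1$ elements of bidegrees $(1,-a_i)$. Thus
$$
h\ge\dim B_{p,-i_X}-\sum_{i=0}^N\dim B_{p-1,a_i-i_X}.
$$
Each variable $w_j$ of $B$ has bidegree $(1,-d)$. So $B_{q,s}$ is the tensor
product of $A_{s+qd}$ and the space of forms of degree $q$ in these variables.
Note that $-i_X+pd=r$ and $a_i-i_X+(p-1)d=r-d+a_i$.

If the top degree is not simple, we obtain
$$
h\ge(p+1)\alpha-p\beta=\alpha+p(\alpha-\beta),
$$
which is at least $2$ in each case of Lemma~\ref{lemma:injection}.

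If the top degree is simple, we obtain $h\ge\alpha-\beta$. Then $h=1$ in case~(a),
and $h\ge 2$ in case~(c). In case~(b) all degrees equal $2$, so $k=1$, and $X$ is a
quadric of dimension $n=i_X=2p-1$, which we have excluded.
\end{proof}

\section{Proofs of the main results}
\label{section:proofs}

\begin{proof}[Proof of Proposition~\ref{proposition:level} and
Theorem~\ref{theorem:main}\textup{(i)}]
By Theorem~\ref{theorem:basic}(iii) and Proposition~\ref{proposition:bound}, an
odd-dimensional quadric has the Hodge numbers of $\PP^n$. For any other $X$, the
number $p$ is the least $q$ with $h_{pr}^{q,n-q}(X)\neq 0$. So $X$ is not
$\QQ$-homologically minimal, and Hodge symmetry gives $p\le n-p$ and
$\hh(X)=n-2p$.
\end{proof}

Since $n=i_X+c-1=pd-r+c-1$, for $X$ other than an odd-dimensional quadric we have
\begin{equation}\label{eq:level}
\hh(X)=n-2p=(p-1)(d-2)+(d-1-r)+(c-2).
\end{equation}
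If $d\ge 3$, all three summands are non-negative by
Corollary~\ref{corollary:weights}(iii).

\begin{proof}[Proof of Theorem~\ref{theorem:main}\textup{(ii),(iii)}]
An odd-dimensional quadric has both properties and appears in both lists, so
assume that $X$ is not one. Then $X$ is diagonal exactly when $n-2p=0$, and of
curve type exactly when $n-2p=1$. As $1\le p\le n/2$, we have $n\ge 2$, and $p=1$
if $n\le 3$. So surfaces are diagonal, and threefolds are of curve type.
Conversely, for $p=1$ the two conditions mean that $n=2$ and $n=3$, respectively.

Let $d=2$. Then $X$ is an intersection of $k$ quadrics in $\PP^{n+k}$, and $c=k$.
By~\eqref{eq:level} we have $n-2p=k-1-r$ with $r\in\{0,1\}$. Thus $n-2p$ is
whichever of $k-1$ and $k-2$ has the parity of $n$. It equals $0$ exactly when $n$
is even and $k\in\{1,2\}$, and it equals $1$ exactly when $n$ is odd and
$k\in\{2,3\}$.

Finally, let $d\ge 3$ and $p\ge 2$. Then~\eqref{eq:level} gives $n-2p\ge 1$, with
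equality exactly when $(p,d,r,c)=(2,3,2,2)$. In this case $X$ is a cubic
hypersurface by Corollary~\ref{corollary:weights}(ii), and $n=2p+1=5$.
Conversely, a cubic in $\PP^6$ has $i_X=4$ and $p=2$, so it is of curve type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:CY}]
For an odd-dimensional quadric both sides of the equivalence are false.
Any other $X$ is of $m$-Calabi--Yau type exactly when $m=n-2p$ and
$h_{pr}^{p,n-p}(X)=1$. By Proposition~\ref{proposition:bound}, the last condition
means that the top degree is simple and $p=i_X/d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:CY}]
The four listed varieties have the stated types by Theorem~\ref{theorem:CY}.
Conversely, let $X$ be of $m$-Calabi--Yau type with $m\in\{2,3\}$. Then the top
degree is simple and $r=0$, so~\eqref{eq:level} becomes
$$
m=n-2p=p(d-2)+c-1.
$$
For $d=2$ we would have $k=c=1$ and $m=0$. Hence $d\ge 3$ and $c\ge 2$, and the
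formula shows that $d\le 4$.

If $d=3$, then $X$ is an intersection of $k-1$ quadrics and a cubic in $\PP^N$,
so $c=k+1$ and $m=p+k$. For $m=2$ we get $(p,k,n)=(1,1,4)$. For $m=3$ we get
$(p,k,n)=(2,1,7)$ or~$(1,2,5)$.

If $d=4$, then $m=3$, $p=1$, $c=2$, and $n=5$. All weights are at most $2$.
By~\eqref{eq:coindex} we have $2=e_2+2e_3+2e_4$ with $e_4=1$, so $e_2=e_3=0$.
As $e_3=0$, no degree equals~$3$. As $e_2=0$, exactly $k$ weights equal $2$, and
therefore no degree equals~$2$. Hence $k=1$, and $X$ is a quartic in $\PP(1^6,2)$.
\end{proof}

\section{Discussion}
\label{section:discussion}

In~\cite[\S2]{PS20} a weighted complete intersection is said to be of Fermat type
if each of its equations is a linear combination of powers of the variables of
weight $1$, plus a polynomial in the other variables. A lemma there asserts that
a family with a smooth well formed member has such a member of Fermat type.
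As stated, this fails for the following family, which is No.~24
in~\cite[Table~4]{Qu26}.

\begin{example}
Let $x_0,\ldots,x_6,y,z$ be the coordinates on $\PP(1^7,2,5)$, and let $X$ be
given by
$$
x_0y+g_3(x_0,\ldots,x_6)=y^5+z^2+g_{10}(x_0,\ldots,x_6)=0,
$$
where $g_3$ and $g_{10}$ are general forms of degrees $3$ and $10$. By Bertini's
theorem the affine cone is smooth outside the plane $x_0=\ldots=x_6=0$. At its
non-zero points in this plane we have $yz\neq 0$, and the differentials $y\,dx_0$
and $5y^4dy+2z\,dz$ of the equations are independent. Also, $X$ avoids the two
singular points of the ambient space. So $X$ is a smooth well formed Fano sixfold.

On the other hand, no monomial in $y$ and $z$ has degree $3$. Hence a cubic
equation of Fermat type vanishes on the above plane together with its
differential. The equation of degree $10$ has a non-trivial zero in this plane, and
the affine cone is singular there. By Theorem~\ref{theorem:basic}(i), no member of
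Fermat type is smooth and well formed.
\end{example}

The results reproved here are not affected: Proposition~\ref{proposition:bound}
makes no assumption on the form of the equations, so it covers this family too.

\end{document}
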